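# Positivity preservation and global regularity for semilinear biharmonic heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which consequences of the maximum principle survive for $\partial_tu+\Delta^2u=f(u)$ when $f'$ is bounded from above.

Our first result characterises, in dimensions $N\le7$, the nonlinearities for which *every* bounded non-negative datum yields a solution that is positive in the whole space for all positive times. The condition is the divergence of an explicit integral.

Our second result is that for $N\le22$ all solutions are global and classical, *with no growth restriction on $f$*. This covers $\partial_tu+\Delta^2u+|u|^{p-1}u=0$ in the whole energy supercritical range. Both results rest on interior estimates that do not depend on the nonlinearity.

## 1. Introduction

The subject of this paper is what remains of the maximum principle for the Cauchy problem

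$$\partial_tu+\Delta^2u+b\Delta u=f(u)\quad\text{in }\mathbb R^N\times(0,\infty),\tag{1.1}$$

$$u(\cdot,0)=\varphi\quad\text{in }\mathbb R^N.\tag{1.2}$$

Here $b\in\mathbb R$, and $f$ is defined on $I=\mathbb R$ or on $I=(0,\infty)$. We always assume that

$$f\in C^1(I),\qquad f'\le\lambda\quad\text{for some }\lambda\ge0.\tag{1.3}$$

**Definition 1.1.** Let $\varphi\in L^\infty(\mathbb R^N)$. A *solution* on $(0,T)$ is a classical solution $u:\mathbb R^N\times(0,T)\to I$ of (1.1) which is bounded on $\mathbb R^N\times(0,T')$ for each $T'<T$ and satisfies $u(t)\to\varphi$ in $L^2_{\rm loc}$ as $t\to0$. For $I=(0,\infty)$, we call (1.1) *positivity preserving* if every bounded $\varphi\ge0$ admits a solution on $(0,\infty)$.

For second order equations, comparison with spatially constant solutions shows that a non-negative source preserves positivity and that an absorption term prevents blow-up. Neither argument is available for (1.1), because the biharmonic heat kernel changes sign.

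In the linear case, compactly supported non-negative data give only eventual local positivity [GG]. Slowly decaying and semilinear versions were treated in [FGG]. Grunau, Miyake and Okabe [GMO] found data, such as $|x|^{-\beta}$ with small $\beta$, whose solutions are positive everywhere. They also constructed small positive solutions for $f(u)=|u|^{p-1}u$. The role of the decay rate was studied further by Miyake [Mi]. All these results concern special data, and the nonlinearity is a small perturbation. This leaves the following question.

**Problem A.** *For which $f$ is (1.1) positivity preserving?*

Set $\omega_1(s)=s^{-1/2}$, $\omega_2(s)=\log(1/s)$ and $\omega_N(s)=1$ for $N\ge3$. The relevant condition is

$$\int_0^{1/2}f(s)\,\omega_N(s)\,ds=+\infty.\tag{1.4}$$

We also need the numbers $\alpha_N=N-4$ for $5\le N\le7$ and

$$\alpha_N=\frac12\Big(n^2+4+\sqrt{(n^2+4)^2-32n^2}\Big)^{1/2},\quad n=N-2,\quad\text{for }N\ge8.$$

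Put $\theta_N=(\alpha_N+8-N)/2$. We shall see that $\theta_N>0$ for $N\le22$ and $\theta_N<0$ for $N\ge23$.

**Theorem 1.1.** *Let $I=(0,\infty)$.*

1. *If $N\le7$, then (1.1) is positivity preserving if and only if (1.4) holds.*
2. *Condition (1.4) is necessary in every dimension. If it fails, there is a smooth bounded datum with $\inf\varphi>0$ whose solution reaches zero in finite time.*
3. *If $8\le N\le22$ and $\liminf_{s\to0}s^pf(s)>0$ for some $p>4/\theta_N-1$, then (1.1) is positivity preserving.*

Thus $\partial_tu+\Delta^2u=u^{-p}$ preserves positivity exactly for $p\ge1/2$ if $N=1$, and exactly for $p\ge1$ if $2\le N\le7$. The logarithmic nonlinearity $f(u)=\log(1/u)$ preserves it in no dimension.

We turn to the second consequence of the maximum principle. For $f(u)=-|u|^{p-1}u$, global classical solvability is known when $(N-4)p<N+4$; see [ChG]. Grunau and von Wahl [GW] proved regularity of weak solutions under controllable growth conditions. For $N\ge5$ and $p>(N+4)/(N-4)$ the energy is supercritical, and Galaktionov [Ga] records global existence for large data as unknown.

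**Problem B.** *Does an absorption term of arbitrary growth give global classical solutions?*

**Theorem 1.2.** *Let $I=\mathbb R$ and $\varphi\in L^\infty(\mathbb R^N)$.*

1. *If $N\le22$, then (1.1)–(1.2) has a unique solution on $(0,\infty)$.*
2. *If in addition $b=0$, $f(0)=0$ and $f'\le0$, then*
$$|u(x,t)|^2\le C\,t^{-N/4}\int_{\mathbb R^N}e^{-|x-y|/t^{1/4}}\varphi(y)^2\,dy,\tag{1.5}$$
*where $C$ depends only on $N$. In particular, $\|u(t)\|_\infty\le C\|\varphi\|_\infty$ uniformly in $t$ and $f$.*
3. *If $N\ge23$, assertion 1 remains true for $f(u)=\lambda u-|u|^{p-1}u$ with $1<p<1+4/|\theta_N|$.*

For $N=23$, assertion 3 allows $p\le37$, while the Sobolev exponent is $27/19$. The cubic Swift–Hohenberg and extended Fisher–Kolmogorov equations are energy supercritical for $N\ge9$. By Theorem 1.2 they are globally regular for $N\le35$.

Since (1.5) is uniform in $f$, positivity may also be imposed as a constraint. Let $E(u)=\frac12\int|\Delta u|^2$ for $0\le u\in H^2(\mathbb R^N)$, and $E(u)=\infty$ otherwise. The $L^2$ gradient flow of $E$ is the parabolic biharmonic obstacle problem.

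**Theorem 1.3.** *Let $0\le\varphi\in L^2\cap L^\infty$, and let $u$ be this flow with initial datum $\varphi$. If $N\le22$, then $u$ is locally Hölder continuous for $t>0$, satisfies (1.5), and solves $\partial_tu+\Delta^2u=0$ classically in the open set $\{u>0\}$. If $N\le7$, then*
$$\|\nabla^2u(t)\|_\infty\le Ct^{-1/2}\|\varphi\|_\infty.$$

The last bound is a parabolic counterpart of Frehse's theorem [Fr]. For the parabolic problem in bounded domains, Novaga and Okabe [NO] obtained continuity and an $L^2_tW^{2,\infty}_x$ bound when $N\le3$.

The three theorems follow from one interior estimate. We write $\mathcal L=\partial_t+\Delta^2+b\Delta$ and $Q_r=B_r\times(-r^4,0)$. Let $\Gamma_N(x)$ be $1$, $\log(1/|x|)$ or $|x|^{2-N}$ according as $N=1$, $N=2$ or $N\ge3$.

**Theorem 1.4.** *Let $g$ be a non-decreasing $C^1$ function on an open interval containing $0$, with $g(0)=0$, and put $\Psi(s)=\int_0^sg$. Let $u$ be a classical solution of*
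$$\mathcal Lu+g(u)=\lambda u+h\quad\text{in }Q_1,\tag{1.6}$$
*and set $K=\|u\|_{L^2(Q_1)}+\|h\|_{C^1(\overline{Q_1})}$. The following hold with constants that depend only on $N$, $\alpha$ and upper bounds for $|b|$ and $\lambda$, but not on $g$.*

1. *If $N\ge5$ and $0\le\alpha<\alpha_N$, then for all $(x_0,t)\in Q_{3/4}$,*
$$\int_{B_{7/8}}\bigg(\frac{|\partial_tu|^2}{|x-x_0|^{\alpha}}+\frac{|\Delta u|^2+\Psi(u)}{|x-x_0|^{\alpha+4}}\bigg)dx\le CK^2.\tag{1.7}$$
2. *If $N\le22$, then $\|u\|_{C^{\theta,\theta/4}(Q_{1/2})}\le CK$ with an absolute constant $\theta>0$.*
3. *If $N\le7$, then for all $(x_0,t)\in Q_{1/2}$,*
$$|\nabla^2u(x_0,t)|+\int_{B_{1/16}(x_0)}|g(u)|\,\Gamma_N(x-x_0)\,dx\le C\Big(K+\sup_{Q_1}g(u)_+\Big).\tag{1.8}$$

The proof builds on three classical ideas:

- The $L^2$ norm of $\partial_tu$ decreases along convex gradient flows [Br].
- The operator $\Delta^2$ is positive with weight $|x|^{4-N}$ for $N=5,6,7$. This is due to Maz'ya; see [Ma].
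- The function $\frac12|\Delta u|^2+\Psi(u)$ is subharmonic for stationary solutions. This goes back to Dunninger [D] and to Tomi's regularity theorem for the elliptic equation [T].

The key step is to apply weighted positivity to $\partial_tu$ rather than to $u$, and then to recover four spatial derivatives from the elliptic inequality. For Theorem 1.1 the resulting estimate is exactly borderline, and an additional decay lemma is needed. Deducing positivity from regularity and a singular integral is an idea of Bernis and Friedman [BF].

**Remark 1.1.** We do not claim that the bounds $7$ and $22$ are optimal. We also do not decide whether (1.4) is sufficient for $N\ge8$.

Section 2 contains the linear tools. Theorem 1.4 is proved in Section 3, and Theorems 1.1–1.3 in Section 4.

## 2. Preliminaries

### 2.1. Fundamental solution and local solvability

Let $G$ be the fundamental solution of $\partial_t+\Delta^2$, and let $S(t)$ be convolution with $G(\cdot,t)$. We use the standard bounds [E]

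$$|\nabla^jG(x,t)|\le C_jt^{-(N+j)/4}\exp\big(-c|x|^{4/3}t^{-1/3}\big).\tag{2.1}$$

The contraction principle and interior Schauder estimates give a local solution of (1.1)–(1.2) in two cases. The first is $I=\mathbb R$ and $\varphi\in L^\infty$. The second is $I=(0,\infty)$ with $\inf\varphi>0$ and $\varphi$ smooth and bounded with bounded derivatives. The solution continues as long as its values stay in a compact subset of $I$.

### 2.2. A weighted inequality for $\Delta^2$

**Lemma 2.1.** *Let $N\ge5$ and $0\le\alpha<\alpha_N$. Then for $W\in C_c^\infty(\mathbb R^N)$,*
$$\int\frac{W\Delta^2W}{|x|^\alpha}\,dx\ge c\int\bigg(\frac{|\Delta W|^2}{|x|^\alpha}+\frac{|\nabla W|^2}{|x|^{\alpha+2}}\bigg)dx,\qquad c>0.\tag{2.2}$$
*If $N\le7$, then $c$ is independent of $\alpha$.*

*Proof.* Let $Y_\ell$ be a spherical harmonic of degree $\ell$. Put
$$a=\tfrac\alpha2,\qquad A_\ell=\ell+\tfrac{N-4}2,\qquad B_\ell=A_\ell+2,\qquad s=a+i\tau,\qquad z=s-A_0.$$
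Then
$$\Delta(r^zY_\ell)=(s-A_\ell)(s+B_\ell)r^{z-2}Y_\ell,\qquad\Delta^2(r^zY_\ell)=(s^2-A_\ell^2)(s^2-B_\ell^2)r^{z-4}Y_\ell.$$
Assume $a<A_0$. Expand $W$ in spherical harmonics and apply Plancherel's theorem in $\log r$ to $r^{A_0-a}W$. The left side of (2.2) has the multiplier
$$q_\ell(\tau)=\tau^4+(A_\ell^2+B_\ell^2-6a^2)\tau^2+(A_\ell^2-a^2)(B_\ell^2-a^2).$$
The integral on the right has the multiplier
$$m_\ell(\tau)=|s-A_\ell|^2|s+B_\ell|^2+|z|^2+\ell(\ell+N-2).$$
With $d=A_\ell-a>0$, we have $m_\ell\le C(\tau^2+d^2)(1+\tau^2+d^2)$.

If $N\le7$, then $A_\ell^2+B_\ell^2-6a^2\ge B_0^2-5A_0^2\ge1$. Hence $q_\ell\ge\tau^4+\tau^2+d^4+d^2\ge c\,m_\ell$, uniformly in $\alpha$.

Let $N\ge8$. We have $q_\ell\ge q_0$, and $q_\ell(\tau)/(\tau^2+\ell^2)^2\to1$ as $\tau^2+\ell^2\to\infty$. It therefore suffices that $q_0>0$ on $\mathbb R$, which means
$$6a^2-A_0^2-B_0^2<2\sqrt{(A_0^2-a^2)(B_0^2-a^2)}.\tag{2.3}$$
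On $[0,A_0]$ the left side increases and the right side decreases. The inequality fails at $a=A_0$, since $5A_0^2>B_0^2$. Equality occurs at the larger positive root of
$$32a^4-8(A_0^2+B_0^2)a^2+(B_0^2-A_0^2)^2=0,$$
and this root is $\alpha_N/2$. In particular $\alpha_N<N-4$, and (2.3) holds for $\alpha<\alpha_N$. ∎

For $N\ge8$, the inequality $\theta_N>0$ is (2.3) at $a=(N-8)/2$. There (2.3) reads
$$a^2-3a-5<\sqrt{8(a+1)(a+2)}.$$
The left side minus the right side is convex in $a$. It is negative at $a=0$, equals $23-24$ at $a=7$, and is positive at $a=15/2$. This proves the claim about the sign of $\theta_N$.

### 2.3. Energy inequalities

Fix $\Lambda\ge0$. Call a vector-valued function $w$ *admissible* if $\partial_tw$ and $\nabla^jw$, $j\le4$, belong to $L^q_{\rm loc}$ for every $q<\infty$, and
$$D:=\Lambda|w|^2-w\cdot\mathcal Lw\ge0\quad\text{a.e.}$$
The rescaling $(x,t)\mapsto(rx,r^4t)$ replaces $b,\Lambda$ by $r^2b,r^4\Lambda$. All constants below are therefore uniform under rescalings with $r\le1$.

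**Lemma 2.2.**

1. *If $w$ is admissible in $Q_R$ and $0<r<R\le1$, then*
$$\sup_{-r^4<t<0}\int_{B_r}|w|^2+\iint_{Q_r}\big(|\nabla w|^2+|\nabla^2w|^2+D\big)\le C_{r,R}\iint_{Q_R}|w|^2.$$
2. *If $w$ is admissible and bounded in $\mathbb R^N\times(0,T)$, and $w(t)\to w_0$ in $L^2_{\rm loc}$, then*
$$\int|w(t)|^2e^{-|x|}\,dx\le Ce^{Ct}\int|w_0|^2e^{-|x|}\,dx.$$

*Proof.* Let $\eta\ge0$ be smooth and compactly supported in $x$. Integration by parts gives, for every $\varepsilon>0$,
$$\int\eta^2|\nabla\eta|^2|\nabla w|^2\le\varepsilon\int\eta^4|\Delta w|^2+C_\varepsilon\int\big(|\nabla\eta|^4+\eta^2|\nabla^2\eta|^2\big)|w|^2.$$
Use this in $\int\eta^4w\cdot\Delta^2w=\int\Delta w\cdot\Delta(\eta^4w)$. We obtain
$$\frac d{dt}\int\eta^4|w|^2+\int\eta^4\big(|\Delta w|^2+2D\big)\le C\int\big(\eta^4+\eta^3|\partial_t\eta|+|\nabla\eta|^4+\eta^2|\nabla^2\eta|^2\big)|w|^2.$$
A space-time cut-off and the interior $H^2$ estimate for $\Delta$ give assertion 1.

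For assertion 2, take $\eta=\chi(x/R)\exp(-\frac14\sqrt{1+|x|^2})$ with a cut-off $\chi$. Integrate in time, let $R\to\infty$, and apply Gronwall's inequality. ∎

By (1.3), the difference of two solutions of (1.1) is admissible with $\Lambda=\lambda$. Hence solutions are unique and depend continuously on $\varphi$ in $L^2(e^{-|x|}dx)$.

## 3. Interior estimates for equation (1.6)

### 3.1. Weighted bounds for admissible functions

**Lemma 3.1.** *Let $w$ be admissible in $Q_1$. Suppose that $N\ge5$ and $0\le\alpha<\alpha_N$, or that $N=7$ and $\alpha=3$. Then*
$$\sup_{-1/16<t<0}\int_{B_{1/2}}\frac{|w|^2}{|x|^\alpha}\,dx+\iint_{Q_{1/2}}\frac{|\nabla w|^2}{|x|^{\alpha+2}}\le C\iint_{Q_1}|w|^2.\tag{3.1}$$

*Proof.* Let $\alpha<\alpha_N$ and $W=\chi w$, where $\chi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. Then
$$W\cdot\mathcal LW\le\Lambda|W|^2+W\cdot[\Delta^2+b\Delta,\chi]w.$$
Multiply by $|x|^{-\alpha}$ and integrate in $x$. The commutator has order three and is supported where the weight is smooth. After one integration by parts its contribution is at most $Ce(t)$, where
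$$e(t)=\int_{B_{3/4}}\big(|w|^2+|\nabla w|^2+|\nabla^2w|^2\big)\,dx.$$
Lemma 2.1 applies to $W$ by density, and its first term absorbs the one containing $b$. Therefore
$$\frac d{dt}\int\frac{|W|^2}{|x|^\alpha}+c\int\frac{|\nabla W|^2}{|x|^{\alpha+2}}\le C\int\frac{|W|^2}{|x|^\alpha}+Ce(t).\tag{3.2}$$
Since $N-\alpha-2\ge2$ and $W$ is supported in $B_1$, Hardy's inequality gives
$$\int\frac{|W|^2}{|x|^{\alpha+2}}\le\int\frac{|\nabla W|^2}{|x|^{\alpha}}\le\int\frac{|\nabla W|^2}{|x|^{\alpha+2}}.$$

Let $\zeta(t)\in[0,1]$ be smooth, equal to $0$ for $t\le-(3/4)^4$ and to $1$ for $t\ge-1/16$. Multiply (3.2) by $\zeta^N$. Considering separately the cases $|x|^2\le\varepsilon\zeta$ and $|x|^2>\varepsilon\zeta$, we see that
$$\zeta^{N-1}|x|^{-\alpha}\le\varepsilon\zeta^N|x|^{-\alpha-2}+C_\varepsilon.$$
Thus all terms with the weight $|x|^{-\alpha}$ on the right can be absorbed, up to $Ce(t)$. Integration in time and Lemma 2.2 give (3.1).

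For $N=7$ the constants do not depend on $\alpha$, so we may let $\alpha\nearrow3$. ∎

The endpoint $N=7$, $\alpha=3$ just fails to control the Newtonian potential of $w$. The gradient term in (3.1) supplies the missing gain.

**Lemma 3.2.** *Let $N=7$. There is $\delta>0$ such that every admissible $w$ in $Q_1$ satisfies*
$$\sup_{-r^4<t<0}\int_{B_r}|w|^2\,dx\le Cr^{3+2\delta}\iint_{Q_1}|w|^2\qquad\text{for }0<r\le\tfrac12.$$

*Proof.* Set
$$\phi(r)=r^{-7}\iint_{Q_r}|w|^2,\qquad\psi(r)=r^{-5}\iint_{Q_r}|\nabla w|^2.$$
Rescaling (3.1) with $\alpha=3$ gives
$$\sup_{-r^4<t<0}r^{-3}\int_{B_r}|w|^2\le C\phi(R)\qquad\text{for }2r\le R\le1.\tag{3.3}$$
Hence $\phi(r)\le C\phi(R)$ whenever $r\le R\le1$.

The gradient term in (3.1) gives $\sum_{j\ge1}\psi(2^{-j})\le C\phi(1)$. Given $k\in\mathbb N$, we may therefore choose $R=2^{-j}$ with $1\le j\le k$ and $\psi(R)\le C\phi(1)/k$.

Let $m(t)$ be the mean of $w$ over $B_R$. By (3.3), $|m(t)|^2\le CR^{-4}\phi(1)$ for $-R^4<t<0$. Splitting $w=m+(w-m)$ and using Poincaré's inequality in $B_R$, we find for $0<\sigma<1$ that
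$$\phi(\sigma R)\le C\sigma^4\phi(1)+C\sigma^{-7}\psi(R)\le C\Big(\sigma^4+\frac{\sigma^{-7}}k\Big)\phi(1).$$
Choose first $\sigma$ small and then $k$ large. The radius $r_0=\sigma2^{-k}$ is independent of $w$, and
$$\phi(r_0)\le C\phi(\sigma R)\le\tfrac12\phi(1).$$
Rescaling and iterating yields $\phi(r)\le Cr^{2\delta}\phi(1)$. Now apply (3.3) with $R=2r$. ∎

### 3.2. Proof of Theorem 1.4

Replacing $u,h,g$ by $u/K$, $h/K$, $g(K\,\cdot)/K$, we may assume $K=1$. Put
$$v=\Delta u,\qquad P=\tfrac12v^2+\Psi(u),\qquad H=\lambda u+h-bv-\partial_tu.$$
Equation (1.6) reads $\Delta v+g(u)=H$. Since $g'\ge0$,
$$\Delta P=|\nabla v|^2+g'(u)|\nabla u|^2+vH\ge vH.\tag{3.4}$$

Every first derivative $\partial u$, in space or time, solves
$$\mathcal L\,\partial u=(\lambda-g'(u))\,\partial u+\partial h.$$
By interior $L^q$ estimates and the monotonicity of $g$, the functions
$$(u,1),\qquad(\nabla u,1),\qquad(\partial_tu,1)$$
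are admissible with $\Lambda=\lambda+1$. For the first of them, $D\ge ug(u)\ge\Psi(u)\ge0$.

*Step 1: unweighted bounds.* Apply Lemma 2.2 to $(u,1)$ and then to $(\nabla u,1)$. This bounds the integrals of $P$ and $|\nabla v|^2$ over every $Q_r$ with $r<1$.

Let $\eta$ be a space-time cut-off. Multiplying (1.6) by $\eta^4\partial_tu$ and integrating by parts gives
$$\begin{aligned}\int\eta^4|\partial_tu|^2+\frac d{dt}\int\eta^4P=\int\Big[&P\,\partial_t(\eta^4)+\partial_tu\,\big(2\nabla(\eta^4)\cdot\nabla v+v\Delta(\eta^4)\big)\\&+\eta^4\,\partial_tu\,(\lambda u+h-bv)\Big].\end{aligned}$$
We have $|\nabla(\eta^4)|+|\Delta(\eta^4)|\le C\eta^2$. Young's inequality thus bounds $\iint_{Q_r}|\partial_tu|^2$ and $\sup_t\int_{B_r}P$ for $r<1$. Applying Lemma 2.2 to $(\partial_tu,1)$, we conclude that
$$\sup_{-(7/8)^4<t<0}\int_{B_{7/8}}\big(u^2+|\partial_tu|^2+P\big)\,dx\le C.\tag{3.5}$$

*Step 2: assertion 1.* Fix $(x_0,t)\in Q_{3/4}$ and write $y=x-x_0$. Apply Lemma 3.1 to $(u,1)$ and $(\partial_tu,1)$ in the cylinder $B_{1/8}(x_0)\times(t-8^{-4},t)$. Together with (3.5), this gives
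$$\int_{B_{7/8}}\big(u^2+|\partial_tu|^2\big)|y|^{-\alpha}\,dx\le C.\tag{3.6}$$

Since $\alpha<N-4$, we have in the sense of distributions
$$-\Delta|y|^{-\alpha-2}=c_0|y|^{-\alpha-4},\qquad c_0=(\alpha+2)(N-4-\alpha)>0.$$
Let $\chi\ge0$ be a cut-off supported in $B_{1/8}(x_0)$ and equal to $1$ on $B_{1/16}(x_0)$. Testing (3.4) with $\chi|y|^{-\alpha-2}$ and using (3.5), we get
$$c_0\int\frac{\chi P}{|y|^{\alpha+4}}\le C+\int\frac{\chi|v||H|}{|y|^{\alpha+2}}\le C+\frac{c_0}2\int\frac{\chi P}{|y|^{\alpha+4}}+C\int\frac{\chi H^2}{|y|^\alpha}.$$
The part of $H^2$ containing $v$ is absorbed by means of $|y|^{-\alpha}\le\varepsilon|y|^{-\alpha-4}+C_\varepsilon$. The other parts are bounded by (3.6). Together with (3.5), this proves (1.7).

*Step 3: assertion 2.* By adding dummy variables we may assume $N=22$. Choose $14<\alpha<\alpha_{22}$ and put $\theta=(\alpha-14)/2\in(0,1)$. By (1.7) and the Cauchy–Schwarz inequality,
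$$\int_{B_r(x_0)}|v|\le Cr^{N-2+\theta},\qquad\int_{B_r(x_0)}|\partial_tu|\le Cr^{N-4+\theta}\tag{3.7}$$
for $(x_0,t)\in Q_{3/4}$ and $r\le1/8$.

By the first estimate and summation over dyadic annuli, the Newtonian potential of $v\mathbf 1_{B_{3/4}}$ is bounded in $C^\theta$. It differs from $u(t)$ by a function which is harmonic in $B_{3/4}$ and bounded in $L^2$. Hence $u(t)$ is bounded in $C^\theta(B_{5/8})$.

Comparing $u$ with its mean over $B_r(x_0)$ and using the second estimate in (3.7), we obtain
$$|u(x_0,t)-u(x_0,t')|\le C\big(r^\theta+|t-t'|\,r^{\theta-4}\big)$$
in $Q_{1/2}$. Taking $r=|t-t'|^{1/4}/8$ proves assertion 2.

*Step 4: assertion 3 for $N=7$.* Lemma 3.2, applied to $(u,1)$ and $(\partial_tu,1)$, gives
$$\int_{B_r(x_0)}\big(|u|+|\partial_tu|\big)\le Cr^{5+\delta}$$
for small $r$. Estimate (1.7) with $\alpha=2$ bounds $\int|v||y|^{-5}$. Consequently,
$$\int_{B_{7/8}}|H|\,|x-x_0|^{-5}\,dx\le C\qquad\text{for }(x_0,t)\in Q_{3/4}.\tag{3.8}$$

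Fix $t$, and let $x_1$ maximise $(\frac34-|x|)^7P(x)$ on $\overline{B_{3/4}}$. We may assume that the maximum is positive. With $r=\frac12(\frac34-|x_1|)$, we have $P\le2^7P(x_1)$ on $B_r(x_1)$. The mean value inequality for (3.4), together with (3.5) and (3.8), yields
$$P(x_1)\le Cr^{-7}\int_{B_r(x_1)}P+C\int_{B_r(x_1)}\frac{|v||H|}{|x-x_1|^5}\le Cr^{-7}+C\sqrt{P(x_1)}.$$
Thus $r^7P(x_1)\le C$, and so $|v|\le C$ on $B_{2/3}$.

Now let $x_0\in B_{1/2}$. Take a cut-off $\chi\ge0$ supported in $B_{1/6}(x_0)$ and equal to $1$ on $B_{1/8}(x_0)$. Since $|y|^{-5}$ is a multiple of the fundamental solution of $\Delta$ and $v$ is bounded, $\int\chi|y|^{-5}\Delta v$ is bounded. From $g(u)=H-\Delta v$ and $|g|=2g_+-g$ we infer that
$$\int_{B_{1/8}(x_0)}\big(|g(u)|+|\Delta^2u|\big)|y|^{-5}\,dx\le C\big(1+\sup g(u)_+\big).\tag{3.9}$$

The fundamental solution of $\Delta^2$ in $\mathbb R^7$ is a multiple of $|y|^{-3}$, and its second derivatives are $O(|y|^{-5})$. In $B_{1/8}(x_0)$, write $u$ as the potential of $\mathbf 1_{B_{1/8}(x_0)}\Delta^2u$ plus a biharmonic function. By (3.9), the Hessian of the potential at $x_0$ and the $L^1$ norm of the biharmonic part are at most $C(1+\sup g(u)_+)$. Interior estimates for biharmonic functions now give (1.8).

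*Step 5: assertion 3 for $N<7$.* Add dummy variables $y''\in\mathbb R^{7-N}$ and use
$$\int_{|y''|<1/16}\big(|y'|^2+|y''|^2\big)^{-5/2}\,dy''\ge c\,\Gamma_N(y')\qquad\text{for }|y'|<1/16.$$
This completes the proof. ∎

## 4. Global-in-time solutions to problem (1.1)–(1.2)

Let $u$ be a solution on $(0,T)$ with $T<\infty$. Put $s_0=0$ if $I=\mathbb R$ and $s_0=1$ if $I=(0,\infty)$. The function $f_0(s)=f(s)-\lambda s$ is non-increasing, and $U=u-s_0$ solves (1.6) with
$$g(s)=f_0(s_0)-f_0(s_0+s),\qquad h=f(s_0).$$

Given $x_0\in\mathbb R^N$ and $t_0\in(0,T)$, let $r=\min\{1,t_0^{1/4}\}$. The function $U(x_0+rx,t_0+r^4t)$ solves (1.6) in $Q_1$ with $r^2b$, $r^4g$, $r^4\lambda$ and $r^4h$. Lemma 2.2(2), applied to $(U(x_0+rx,r^4t),1)$, shows that the corresponding quantity $K$ satisfies
$$K\le C_T(1+\|\varphi\|_\infty)\tag{4.1}$$
uniformly in $(x_0,t_0)$. For $N\le22$, Theorem 1.4(2) therefore gives
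$$\sup_{\mathbb R^N\times(0,T)}|u|\le C_T(1+\|\varphi\|_\infty).\tag{4.2}$$

### 4.1. Absorption and the obstacle problem

**Proof of Theorem 1.2.** Assertion 1 follows from (4.2), local solvability and uniqueness.

The hypotheses of assertion 2 are invariant under translations and parabolic scaling, so we may take $(x,t)=(0,1)$. Theorem 1.4(2) with $b=\lambda=h=0$ gives
$$|u(0,1)|\le C\|u\|_{L^2(B_1\times(0,1))}.$$
Lemma 2.2(2) with $w=u$ then yields (1.5).

For assertion 3, suppose that the maximal existence time $T$ is finite. Choose $\alpha<\alpha_N$ with
$$(p-1)(N-8-\alpha)<8.\tag{4.3}$$
By (1.7) and (4.1),
$$\int_{B_r(x_0)}|u(x,t)|^{p+1}\,dx\le Cr^{\alpha+4}$$
for all $x_0$, all $t\in[T/2,T)$ and all small $r$.

There are points $(x_k,t_k)$ with $t_k\to T$ such that
$$M_k:=\sup_{t\le t_k}\|u(t)\|_\infty\to\infty,\qquad|u(x_k,t_k)|\ge M_k/2.$$
Put $r_k=M_k^{-(p-1)/4}$. The functions $M_k^{-1}u(x_k+r_kx,t_k+r_k^4t)$ are bounded by $1$ in $Q_1$. They solve equations with bounded coefficients and right-hand sides, so their gradients are uniformly bounded in $Q_{1/2}$. Hence $|u(\cdot,t_k)|\ge M_k/4$ on $B_{cr_k}(x_k)$, and
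$$M_k^{p+1}r_k^N\le Cr_k^{\alpha+4}.$$
Letting $k\to\infty$ gives $8\le(p-1)(N-8-\alpha)$, which contradicts (4.3). ∎

**Proof of Theorem 1.3.** Let $u_\varepsilon$ be the global solution with $b=0$ and $f(s)=\varepsilon^{-1}(s_-)^2$, where $s_-=\max\{-s,0\}$. Since $u_\varepsilon$ is bounded and $\varphi\in L^2$, Duhamel's formula shows that $u_\varepsilon$ is the $L^2$ gradient flow of
$$E_\varepsilon(u)=\frac12\int|\Delta u|^2+\frac1{3\varepsilon}\int(u_-)^3.$$

We use the following standard fact [A, Chapter 3]. If lower semicontinuous convex functionals on a Hilbert space increase to a proper functional, then their gradient flows converge for every initial value in the closure of the limit's domain. Since $E_\varepsilon\nearrow E$, we obtain $u_\varepsilon(t)\to u(t)$ in $L^2$.

Estimate (1.5) and Theorem 1.4(2) are uniform in $\varepsilon$. So is (1.8), because $g=-f\le0$. After parabolic rescaling they pass to the limit and give the asserted bounds. The convergence is locally uniform for $t>0$. On compact subsets of $\{u>0\}$ we therefore have $f(u_\varepsilon)=0$ for small $\varepsilon$, and $u$ solves the linear equation there. ∎

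**Remark 4.1.** It matters in (1.5) that $f$ does not depend on time. For $\partial_tw+\Delta^2w+V(x,t)w=0$, no $L^\infty$ bound is uniform in $V\ge0$, even for $N=1$.

Indeed, $\sigma:=\int G(x,1)_+\,dx>1$, since $G$ has mass one and changes sign. If $z\in L^1$ has mass $m>0$, then $\int(S(t)z)_+\to\sigma m$ as $t\to\infty$. A large potential acting for a short time on the negativity set removes the negative part, up to an arbitrarily small $L^1$ error. Alternating these two steps produces propagators of arbitrarily large $L^1$ norm. The claim follows by duality.

### 4.2. Positive solutions

In polar coordinates, (1.4) is equivalent to
$$\int_{B_\rho}f_0(c|y|^2)_+\,\Gamma_N(y)\,dy=\infty\tag{4.4}$$
for one, and then for all, $c>0$ and $\rho\in(0,1/2]$.

**Proof of Theorem 1.1.** *Step 1: a lower bound for $N\le7$.* Assume (1.4). Let $u$ be a solution on $(0,T)$ with $T<\infty$, and fix $\tau\in(0,T)$. In Steps 1 and 2, constants depend on $\tau$, $T$, the equation and an upper bound for $\|\varphi\|_\infty$, but not on $\inf\varphi$.

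By (4.2), $g(U)$ is bounded from above. Theorem 1.4(3) and (4.1) provide $\rho>0$ such that, for all $x_0$ and $\tau\le t<T$,
$$\|\nabla^2u(t)\|_\infty\le C_1,\qquad\int_{B_\rho}f_0\big(u(x_0+y,t)\big)_+\,\Gamma_N(y)\,dy\le C_2.$$
Since $u>0$, the Hessian bound implies $|\nabla u|^2\le2C_1u$. Taylor's formula then gives
$$u(x_0+y,t)\le2u(x_0,t)+C_1|y|^2.$$
As $f_0$ is non-increasing,
$$\int_{B_\rho}f_0\big(2u(x_0,t)+C_1|y|^2\big)_+\,\Gamma_N(y)\,dy\le C_2.$$
By (4.4) and monotone convergence, the left side would tend to infinity if $u(x_0,t)$ tended to zero. Therefore
$$u\ge c>0\quad\text{in }\mathbb R^N\times[\tau,T).\tag{4.5}$$

*Step 2: a lower bound for $8\le N\le22$.* Assume the hypothesis of assertion 3. Since $\theta_N<2$, we have $p>1$. Choose $0\le\alpha<\alpha_N$ so that $\theta=(\alpha+8-N)/2$ satisfies $\theta(p+1)\ge4$.

By (1.7), the mean of $u(t)$ over $\partial B_r(x_0)$ is at most
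$$u(x_0,t)+C\int_{B_r(x_0)}|\Delta u|\,|x-x_0|^{2-N}\,dx\le u(x_0,t)+Cr^\theta$$
for $r\le\rho$, with some $\rho>0$. Moreover, $\Psi(U)\ge cu^{1-p}-C$. Apply Jensen's inequality on spheres and use (1.7) again. Since $N-\alpha-5=3-2\theta$, we get
$$\int_0^\rho\big(u(x_0,t)+Cr^\theta\big)^{1-p}r^{3-2\theta}\,dr\le C.$$
The integral diverges when $u(x_0,t)$ is replaced by $0$, because $\theta(p+1)\ge4$. Thus (4.5) holds in this case too.

*Step 3: existence.* Let $\varphi\ge0$ be bounded, and let $\varphi_k$ be its mollification at scale $1/k$ plus the constant $1/k$. By (4.2) and (4.5), the corresponding local solutions $u_k$ are global. These bounds are also uniform in $k$.

By Lemma 2.2(2), $(u_k)$ is a Cauchy sequence in $C([0,T];L^2(e^{-|x|}dx))$ for every $T$. By interior estimates, its limit is a positive classical solution with datum $\varphi$. This proves assertion 3 and the sufficiency in assertion 1.

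*Step 4: necessity.* Let $N\ge1$ and suppose that (1.4) fails. Choose a smooth radial function $\psi$, constant for large $|x|$, such that
$$\psi=|x|^2+|x|^4\ \text{ in }B_2,\qquad\psi\ge2\ \text{ outside }B_1.$$
Let $z=S(t)\psi$. Then $z(0,0)=0$ and $\partial_tz(0,0)=-8N(N+2)<0$. We may thus fix $t_0\in(0,1]$ such that
$$\sup_{t\le t_0}\|z(t)-\psi\|_{C^2}\le\tfrac12,\qquad z(0,t_0)=:-3\delta<0.$$
Here the $C^2$ norm is taken over $\mathbb R^N$ and includes the operator norm of the Hessian. Note that $\delta\le1/6$.

Let $u$ be the maximal solution with datum $\varphi(x)=\psi(x/\varepsilon)+\delta$, where $0<\varepsilon<1$. The function $\tilde u(x,t)=u(\varepsilon x,\varepsilon^4t)$ is radial by uniqueness, and it solves
$$\partial_t\tilde u+\Delta^2\tilde u=\varepsilon^4f(\tilde u)-\varepsilon^2b\Delta\tilde u,\qquad\tilde u(\cdot,0)=\psi+\delta.$$
Suppose that $\tilde u$ exists on an interval $[0,t_1]\subset[0,t_0]$ and satisfies there
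$$\|\tilde u(t)-z(t)-\delta\|_{C^2}\le\delta.\tag{4.6}$$
Then $\nabla^2\tilde u\ge\mathrm{Id}$ in $B_1$, and $\tilde u\ge1$ outside $B_1$. Since $\nabla\tilde u(0,t)=0$ and $\tilde u(0,t)>0$, it follows that
$$\tilde u(x,t)\ge\tfrac12\min\{|x|^2,1\}.$$
The right-hand side of the equation for $\tilde u$ is therefore bounded in modulus by $\varepsilon^2F$, where
$$F(x)=C+f_0\big(\tfrac12\min\{|x|^2,1\}\big)_+.$$

With $c$ as in (2.1), put
$$\mathcal K(x)=\int_0^1t^{-(N+2)/4}\exp\big(-c|x|^{4/3}t^{-1/3}\big)\,dt.$$
This function is integrable, and $\mathcal K\le C\Gamma_N$ on $B_{1/2}$. Both $\mathcal K$ and $F$ are radially non-increasing, so $\mathcal K*F$ is largest at the origin. Duhamel's formula and (2.1) give
$$\|\tilde u(t)-z(t)-\delta\|_{C^2}\le C\varepsilon^2\int\mathcal KF\,dx.$$
The integral is finite because (4.4) fails. Fix $\varepsilon$ so small that the right side is at most $\delta/2$. By continuity, (4.6) then holds for all $t\le t_0$ at which $\tilde u$ exists.

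At $t=t_0$, (4.6) would give $\tilde u(0,t_0)\le-\delta$. Hence the maximal existence time $T$ of $\tilde u$ is at most $t_0$. The solution stays bounded, its minimum over $B_1$ is attained at the origin, and it is at least $1$ outside $B_1$. The continuation criterion thus forces
$$\liminf_{t\nearrow T}\tilde u(0,t)=0.$$
By uniqueness, no global positive solution has the datum $\varphi$. This proves assertion 2 and completes the proof of Theorem 1.1. ∎

## References

[A] H. Attouch, *Variational Convergence for Functions and Operators*, Pitman, 1984.

[BF] F. Bernis and A. Friedman, Higher order nonlinear degenerate parabolic equations, *J. Differential Equations* 83 (1990), 179–206.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[ChG] M. Chaves and V. A. Galaktionov, $L^\infty$ and decay estimates in higher-order semilinear diffusion–absorption equations, *J. Math. Anal. Appl.* 341 (2008), 575–587.

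[D] D. R. Dunninger, Maximum principles for solutions of some fourth-order elliptic equations, *J. Math. Anal. Appl.* 37 (1972), 655–658.

[E] S. D. Eidelman, *Parabolic Systems*, North-Holland, 1969.

[FGG] A. Ferrero, F. Gazzola and H.-Ch. Grunau, Decay and eventual local positivity for biharmonic parabolic equations, *Discrete Contin. Dyn. Syst.* 21 (2008), 1129–1157.

[Fr] J. Frehse, On the regularity of the solution of the biharmonic variational inequality, *Manuscripta Math.* 9 (1973), 91–103.

[Ga] V. A. Galaktionov, On blow-up "twistors" for the Navier–Stokes equations in $\mathbb R^3$: a view from reaction-diffusion theory, arXiv:0901.4286.

[GG] F. Gazzola and H.-Ch. Grunau, Eventual local positivity for a biharmonic heat equation in $\mathbb R^n$, *Discrete Contin. Dyn. Syst. Ser. S* 1 (2008), 83–87.

[GMO] H.-Ch. Grunau, N. Miyake and S. Okabe, Positivity of solutions to the Cauchy problem for linear and semilinear biharmonic heat equations, arXiv:2005.10975.

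[GW] H.-Ch. Grunau and W. von Wahl, Regularity of weak solutions of semilinear parabolic systems of arbitrary order, *J. Anal. Math.* 62 (1994), 307–322.

[Ma] V. Maz'ya, The Wiener test for higher order elliptic equations, *Duke Math. J.* 115 (2002), 479–512.

[Mi] N. Miyake, Effect of decay rates of initial data on the sign of solutions to Cauchy problems of polyharmonic heat equations, *Math. Ann.* 387 (2023).

[NO] M. Novaga and S. Okabe, Regularity of the obstacle problem for the parabolic biharmonic equation, *Math. Ann.* 363 (2015), 1147–1186.

[T] F. Tomi, Über elliptische Differentialgleichungen 4. Ordnung mit einer starken Nichtlinearität, *Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II* (1976), 33–42.
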